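\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\pf}{\noindent Proof:\par}
\newcommand{\eop}{\hfill\rule{5pt}{5pt}\par\medskip}

\title{Closed sets and iterations of the auto-B\"acklund type transformation for the hyperbolic generalization of Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the hyperbolic generalization of Burgers equation with an arbitrary cubic source. We classify the sets of solutions closed under the fractional-linear transformation of auto-B\"acklund type. We also classify the families of solutions that are fractional-linear in each of several constants, which covers Hirota's multi-kink formula with arbitrary phases. Apart from one-parameter families, exactly four types occur. Two of them appear to be new: an elastic collision of two kinks, and a front that reverses its direction.
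\end{abstract}

\section{Introduction}
Explicit formulae for interacting fronts are rare for non-integrable equations, so it is useful to know how far a rule that builds new solutions from old ones can lead. We answer this question for a rule attached to the hyperbolic generalization of Burgers equation (GBE)
\begin{equation}\label{gbe}
\tau u_{tt}-\kappa u_{xx}+Auu_x+Bu_t=f(u)=\lambda(u-m_1)(u-m_2)(u-m_3).
\end{equation}
This equation comes from a model of flows with memory \cite{Mak} and includes the nonlinear telegraph and $\phi^4$ equations. We assume only that $\tau,\kappa>0$ and $\lambda\ne0$, and we write $\sigma=m_1+m_2+m_3$.

Vladimirov and Kutafina \cite{VK} found a linearizable family of travelling waves of GBE and a family containing an arbitrary function. Vladimirov \cite{V} obtained a bi-soliton, which belongs to the latter family, from an ansatz of Hirota type \cite{H} with two prescribed exponentials. For $\tau=0$, two-front solutions go back to Kawahara and Tanaka \cite{KT}; see \cite{C,HG} for later accounts. In that parabolic setting Danilov, Maslov and Volosov \cite{DMV,Vol} combined two solutions $M,Q$ by the formula
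\begin{equation}\label{anz}
u=\frac{Me^{h}+Q}{e^{h}+1},\qquad h=h(x,t).
\end{equation}

Kutafina \cite{K} carried (\ref{anz}) over to GBE. She takes $\kappa=1$ and $A=2\sqrt2$, and her equation for $h$ is written for $\lambda=1$. As $A^2/(\kappa\lambda)$ is invariant under scaling, this amounts to the restriction $A^2=8\kappa\lambda$. Under the further condition $B=-2\sqrt{2\tau}\,\sigma$ she states that being joined by (\ref{anz}) is an equivalence relation, and that the class $\Gamma$ of $m_1$ is closed under (\ref{anz}). She gives examples of elements of $\Gamma$ but does not determine it.

In this paper both restrictions are dropped, and the constructions are replaced by classifications. Theorem \ref{closed} describes all closed sets. One that goes beyond a single one-parameter family exists if and only if
\begin{equation}\label{crit}
A\ne0,\qquad B^2(9\kappa\lambda-A^2)=\tau\lambda A^2\sigma^2 .
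\end{equation}
Theorem \ref{equiv} determines $\Gamma$ and shows that the equivalence theorem of \cite{K} needs one more hypothesis. Theorem \ref{iter} describes all families produced by any number of permutable applications of (\ref{anz}), with no assumption on the form of their dependence on $x$ and $t$.

\section{The transformation in Riccati form}
Functions are complex-valued and belong to the field $\F$ of quotients of analytic functions on a convex domain. We shrink the domain when taking roots or logarithms; the resulting identities extend by analyticity. Put
$$y,\,z=\frac12\Big(\frac t{\sqrt\tau}\mp\frac x{\sqrt\kappa}\Big),\qquad \gamma=\frac A{2\sqrt\kappa},\qquad\delta=\frac B{2\sqrt\tau},$$
$$\Delta=2\lambda-\gamma^2,\qquad K=-2\lambda\sigma-\gamma\delta .$$
The two restrictions of \cite{K} are $\Delta=0$ and $K=0$. GBE becomes
\begin{equation}\label{char}
u_{yz}+\alpha u_y+\beta u_z=f(u),\qquad \alpha=\delta-\gamma u,\quad\beta=\delta+\gamma u .
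\end{equation}
We shall use the symmetry $y\leftrightarrow z$, $\gamma\to-\gamma$.

In \cite{K} one substitutes (\ref{anz}) into GBE and annihilates each power of $e^h$. Equivalently,
$$u_c=\frac{cMe^h+Q}{ce^h+1}$$
is a solution for every constant $c\in\mathbb P^1$. For $M\neq Q$ we call such a family a \emph{pencil}. As with truncated Painlev\'e expansions \cite{WTC,C}, eliminating $c$ shows that a pencil is the set of all solutions of a Riccati system
$$u_y=a(u)=a_2u^2+a_1u+a_0,\qquad u_z=b(u)=b_2u^2+b_1u+b_0$$
with coefficients in $\F$. Here $(a_2,b_2)=-(h_y,h_z)/P$, where $P=M-Q$. Three members determine $a$ and $b$, so two different pencils share at most two members.

For polynomials in $u$, a prime means $\partial/\partial u$, and the subscripts $y,z$ act on the coefficients. Set
$$p=a'+\beta,\quad q=b'+\alpha,\quad X=p'=2a_2+\gamma,\quad Y=q'=2b_2-\gamma .$$
Computing $u_{yz}$ in both orders, we obtain the polynomial identities
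\begin{equation}\label{id}
a_z+pb+\alpha a=f=b_y+qa+\beta b .
\end{equation}
Their leading coefficients and their second derivatives in $u$ give the first part of the next lemma. The second part follows from $a(M)-a(Q)=P\,a'(\frac{M+Q}2)$ and the same formula for $b$.

\begin{lemma}\label{basic}
For every pencil $XY=\Delta$, that is,
\begin{equation}\label{conic}
2a_2b_2+\gamma(b_2-a_2)=\lambda,
\end{equation}
and, identically in $u$,
\begin{equation}\label{sys}
\begin{aligned}
X_z+2Xq+(Y-\gamma)p-\alpha X&=3\Delta u+K,\\
Y_y+2Yp+(X+\gamma)q-\beta Y&=3\Delta u+K+2\gamma\delta .
\end{aligned}
\end{equation}
If $M\ne Q$ are members, then at $u=(M+Q)/2$ we have $p=P_y/P+\beta$ and $q=P_z/P+\alpha$.
\end{lemma}

With these values of $u,p,q$, equations (\ref{sys}) and $XY=\Delta$ form a system for $X,Y$. We call it the \emph{system of the pair} $M,Q$. Note also that
\begin{equation}\label{X0}
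X=0\quad\Longrightarrow\quad\Delta=0,\quad (Y-\gamma)p=K .
\end{equation}

For $A\neq0$ we introduce the two phases
$$\xi_\pm=kx\pm\omega t,\qquad k=-3\lambda/A,\qquad\tau\omega^2=\kappa k^2-\lambda .$$
They are the forms $\eta y+\zeta z$ with $\eta\zeta=-\lambda$ and $\gamma(\zeta-\eta)=-3\lambda$. The classification involves four types of families. Each \emph{exists} only under the conditions listed with it. The first two are those of \cite{VK}.

\medskip
\noindent\textbf{Travelling waves $\cT_\pm$.} Let $A\ne0$ and $\pm B\omega=\lambda\sigma$. The family consists of all solutions that depend on $\xi=\xi_\pm$ alone. For them GBE reads $u_{\xi\xi}+(3u-\sigma)u_\xi+f(u)/\lambda=0$, so
\begin{equation}\label{T}
u=\psi_\xi/\psi,\qquad(\partial_\xi-m_1)(\partial_\xi-m_2)(\partial_\xi-m_3)\psi=0 .
\end{equation}
Any two members lie on the pencil given by $\psi_1+c\psi_2$, for which $(a_2,b_2)=-(\xi_y,\xi_z)$. At least one of $\cT_\pm$ exists exactly when (\ref{crit}) holds.

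\medskip
\noindent\textbf{Riccati families $\cR_\pm$.} Let $\Delta=0$ and, for some numbering of the roots, $m_1+m_2+2m_3=0$ and $\delta=\gamma m_3$. Equivalently, $f=\alpha a$ for a quadratic $a$ with $a'=-\beta$. Then (\ref{char}) reads $(\partial_z+\alpha)(u_y-a(u))=0$, and $\cR_+$ consists of all solutions of
$$u_y=a(u)=-\tfrac\gamma2(u-m_1)(u-m_2).$$
These are fractional-linear in an arbitrary function of $z$, so any two lie on a pencil in $\cR_+$. The family $\cR_-$ is the symmetric one, with $\delta=-\gamma m_3$. In both cases (\ref{crit}) holds.

\emph{A pencil with $p\equiv0$ lies in $\cR_+$.} Indeed, then $\Delta=0$, so $\gamma\ne0$. The coefficient of $u$ in (\ref{id}) shows that $a_0$ is constant, and hence $f=\alpha a$.

\medskip
\noindent\textbf{Sums $\cS$.} Let $A\ne0$, $\omega\ne0$, $B=0$ and $f=\lambda u(u^2-m^2)$. The family is
\begin{equation}\label{S}
u=V_1(\xi_+)+V_2(\xi_-),\qquad V_i'=m^2/4-V_i^2 .
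\end{equation}
The left side of (\ref{gbe}) equals $\lambda[3u(V_1^2+V_2^2)-2(V_1^3+V_2^3)-m^2u]$, which is $f(u)$.

\medskip
\noindent\textbf{Products $\cP$.} Let $\Delta\ne0$ and $B=0$, and let the roots be $\nu$, $\nu+m$ and $\nu+m(1-\gamma^2/\lambda)$, where $m\ne0$ and $\gamma\nu=0$. The family is
\begin{equation}\label{P}
\begin{gathered}
u=\nu+m\,\frac{\Theta-1}{\Theta+1},\qquad\Theta=\Delta\,F(y)G(z),\\
F_y=m(\gamma F-1),\qquad G_z=-m(\gamma G-1),
\end{gathered}
\end{equation}
with $F=\infty$ and $G=\infty$ allowed. For $v=u-\nu$ the left side of (\ref{char}) equals $\frac12v(m^2-v^2)(\Delta/\Theta-\gamma^2)$. This is $f(u)$, because $\Theta=(m+v)/(m-v)$.

\medskip
The main tool says that two solutions joined by a pencil can cross only along straight lines of four directions. Here $c$ is an indeterminate with $c_y=c_z=0$.

\begin{lemma}\label{cross}
Let $M\ne Q$ in $\F(c)$ be finite and equal at $c=c_0$, where $c_0\in\F$ is not constant. Suppose that the system of the pair has a solution $X,Y$ algebraic over $\F(c)$, and expand it in Puiseux series in $s=c-c_0$.\\
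a) If $c_{0z}\ne0$, then $X$ has no pole at $s=0$. If $c_{0y}\neq0$, the same holds for $Y$.\\
b) $c_0$ is a function of one of the forms $y,z,\xi_+,\xi_-$.
\end{lemma}
\pf
If $P$ vanishes to order $j\ge1$, then $p=-jc_{0y}/s+O(1)$ and $q=-jc_{0z}/s+O(1)$.

a) Let $c_{0z}\ne0$ and let $X$ have a pole. Then $Y=\Delta/X$ vanishes at $s=0$. In the second equation (\ref{sys}) the term $Xq$ is more singular than all the others, which is impossible. The claim for $Y$ is symmetric.

b) Suppose that $\eta=c_{0y}$ and $\zeta=c_{0z}$ are both nonzero. Then $X,Y$ have finite values $X_0,Y_0$ at $s=0$, and $X_z,Y_y$ have no terms in $s^{-1}$. The terms in $s^{-1}$ of (\ref{sys}) give
$$2X_0\zeta+(Y_0-\gamma)\eta=0,\qquad 2Y_0\eta+(X_0+\gamma)\zeta=0 .$$
Thus $3X_0\zeta=\gamma(2\eta+\zeta)$ and $3Y_0\eta=-\gamma(\eta+2\zeta)$. The equation $X_0Y_0=\Delta$ becomes $\gamma^2(\zeta-\eta)^2+9\lambda\eta\zeta=0$. Hence $\gamma\ne0$, and $(\eta,\zeta)$ is proportional to the gradient of $\xi_+$ or $\xi_-$.\eop

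Next we determine the pencils for which $a_2:b_2$ is constant. Since $\lambda\ne0$, equation (\ref{conic}) allows at most two values of $(a_2,b_2)$ with a given constant ratio, and they are constant.

\begin{lemma}\label{plane}
Let $a_2,b_2$ be constant and put $\xi=-a_2y-b_2z$. Then one of the following holds.\\
a) $\xi\ne\xi_\pm$, and the pencil is uniquely determined by $\xi$.\\
b) $\xi=\xi_\pm$, and the pencil lies in $\cT_\pm$.\\
c) $\xi=\xi_\pm$, and the pencil is obtained from $\cS$ by fixing a nonconstant summand that depends on $\xi_\mp$.
\end{lemma}
\pf
In this proof a prime means $\partial_\xi$. We have $h=h(\xi)$ and $P=h'$. With $\phi=e^h$, write $u_c=Z+V$, where
$$Z=Q+\frac{\phi''}{2\phi'},\qquad V=\frac{c\phi'}{1+c\phi}-\frac{\phi''}{2\phi'} .$$
Then $V'=I-V^2$, with $I=I(\xi)$ independent of $c$. The coefficients of $V^2$ and $V$ in GBE give
$$(A\xi_x+3\lambda)Z+B\xi_t=\lambda\sigma,\qquad AZ_x=f_u(Z)+\lambda I .$$
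If $A\xi_x\ne-3\lambda$, they determine $Z$ and $I$, and we have a).

Otherwise (\ref{conic}) shows that $\xi=\xi_\pm$, say $\xi=\xi_+$, and $B\omega=\lambda\sigma$. Take $(\xi,t)$ as coordinates and denote $\partial_t$ at fixed $\xi$ by a dot. Put $W=Z-\sigma/3$, $E=\dot W$, $f(Z)=\lambda(W^3+f_1W+f_0)$ and $J=-(f_1+I)/3$. The coefficients of $V$ and $V^0$ become
\begin{equation}\label{W}
W'=J-W^2,\qquad\dot E+(B/\tau-4\omega W)E=R_1W+R_0,
\end{equation}
where $\tau R_1=2\lambda(I-J)$ and $\tau R_0=\lambda(I'+J'+f_0)$. If $E=0$, we have b).

Let $E\ne0$. Then $W$ satisfies no nonzero polynomial equation with coefficients depending only on $\xi$. Using $E'=-2WE$, apply $\partial_\xi+2W$ to the second equation (\ref{W}):
\begin{equation}\label{W2}
-2E^2-4\omega(J-W^2)E=R_1W^2+(R_1'+2R_0)W+R_1J+R_0' .
\end{equation}
Applying $\partial_\xi+4W$ to (\ref{W2}) gives
\begin{equation}\label{W3}
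-4\omega J'E=2R_1W^3+\text{lower powers of }W .
\end{equation}
If $R_1\ne0$, then $\omega J'\ne0$ and $E$ is a cubic in $W$, which contradicts (\ref{W2}). So $R_1=0$, and $I=J=-f_1/4$ is constant. Now (\ref{W3}) reads $0=2R_0(J+3W^2)$, so $f_0=0$. By (\ref{W2}), $E=-2\omega W'$. Hence $\omega\ne0$ and $W$ is a function of $\xi-2\omega t=\xi_-$. Finally $\dot E=4\omega WE$, so (\ref{W}) gives $B=0$, and then $\sigma=0$. This is c), with $m^2=-f_1$.\eop

We apply these lemmas first to closed sets and to the relation of \cite{K}, and then to repeated transformations.

\section{Closed sets and the equivalence relation}
\begin{definition}
A set $\Lambda$ of solutions is \emph{closed} if any two different elements of $\Lambda$ lie on a pencil that has infinitely many members in $\Lambda$.
\end{definition}
We assume neither associativity nor any relation between the functions $h$ of different pairs.

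\begin{theorem}\label{closed}
A closed set with more than one element lies in a single pencil or in one of the closed sets $\cT_\pm$, $\cR_\pm$. In particular, there is such a set not contained in a pencil if and only if (\ref{crit}) holds.
\end{theorem}
\pf
Call a pencil \emph{rich} if it has infinitely many members in $\Lambda$. Let $L=\{u_c\}$ be rich, with polynomials $a,b$, and let $U\in\Lambda\setminus L$. Then $U=u_{c_0}$ for a nonconstant $c_0\in\F$.

\smallskip
1. \emph{$c_0$ is a function of $y$, $z$, $\xi_+$ or $\xi_-$.}

We may assume $c_{0y}c_{0z}\ne0$. The system of the pair $u_c,U$ has a solution $X_c,Y_c$ in $\F$ for infinitely many numbers $c$. By Lemma \ref{cross} it suffices to find a solution algebraic over $\F(c)$. In this step $p,q,\alpha\in\F(c)$ denote the coefficients of that system.

Let $\Delta=0$. By symmetry we may assume $X_c=0$ infinitely often. Since $p$ has a pole at $c_0$, it is nonzero. Then $X=0$, $Y=\gamma+K/p$ is a solution for infinitely many $c$, and hence identically.

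Let $\Delta\ne0$. Eliminating $Y$ gives
\begin{equation}\label{XX}
X_y=qX^3/\Delta+\dots,\qquad X_z=(\alpha-2q)X+\dots,
\end{equation}
where the dots are finitely many lower powers of $X$. The compatibility condition is a Laurent polynomial in $X$, in which $X^3$ has the coefficient
$$(q_z+2\alpha q-4q^2)/\Delta=-5c_{0z}^2\,\Delta^{-1}(c-c_0)^{-2}+\dots\ne0 .$$
So some irreducible $H\in\F[c,X]$ vanishes at infinitely many of the points $(c,X_c)$. Its two total derivatives by virtue of (\ref{XX}) vanish at the same points, and by B\'ezout's theorem $H$ divides their numerators. A root $X$ of $H$ therefore solves (\ref{XX}).

\smallskip
2. \emph{Types.}

By step 1,
\begin{equation}\label{type}
U_y=a(U)+\eta\varepsilon,\qquad U_z=b(U)+\zeta\varepsilon,\qquad\varepsilon\ne0,
\end{equation}
where $\xi=\eta y+\zeta z$ is one of the four forms. We call $\xi$ the type of $U$.

Joining $U$ to the elements of $L\cap\Lambda$ gives infinitely many different rich pencils $L_j$, with polynomials $a^j,b^j$. Each $L_j$ has three members in $\Lambda\setminus L$ of one type. For that type
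\begin{equation}\label{same}
\zeta a^j-\eta b^j=\zeta a-\eta b,
\end{equation}
because these quadratics agree at three points. Hence all members of $L_j\setminus L$ have this type, and it is the type of $U$.

\smallskip
3. \emph{$L$ and all $L_j$ lie in $\cR_+$, $\cR_-$ or $\cT_\pm$, according as the type is $z$, $y$ or $\xi_\pm$.}

By (\ref{char}), (\ref{id}) and (\ref{type}), each $u\in L_j\setminus L$ and its factor $\varepsilon$ satisfy
\begin{equation}\label{eps}
\eta\varepsilon_z+(\zeta p+\eta\alpha)\varepsilon=0,\qquad\zeta\varepsilon_y+(\eta q+\zeta\beta)\varepsilon=0 .
\end{equation}
Now $p,q$ are the polynomials of $L$, evaluated at $u$. For type $z$ we have $\eta=0$, so $p$ has infinitely many roots and $p\equiv0$. Thus $L\subset\cR_+$, and $L_j\subset\cR_+$ by (\ref{same}). Type $y$ is symmetric.

For type $\xi=\xi_\pm$, equate the mixed derivatives of $\log\varepsilon$ found from (\ref{eps}). This expresses $2\eta\zeta(\zeta a_2-\eta b_2)\,\varepsilon$ as a polynomial in $u$ of degree at most two, which depends only on $L$ and $\xi$. If $\zeta a_2\ne\eta b_2$, all $L_j$ would obey the same Riccati system. So $\zeta a_2=\eta b_2$, and by (\ref{same}) Lemma \ref{plane} applies to every $L_j$.

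At most two of the $L_j$ fall under case a). At most one falls under case c): the derivative of $U$ along the lines $\xi=\text{const}$ determines $V'$ for the fixed summand $V$, and $V=-V''/(2V')$. So some $L_j$ lies in $\cT_\pm$. Both sides of (\ref{same}) then vanish, and $L$ and all $L_j$ consist of functions of $\xi$.

\smallskip
4. \emph{One family contains $\Lambda$.}

Two different families among $\cR_\pm,\cT_\pm$ share at most one pencil, since their first-order equations together determine $a$ and $b$. Suppose that some $U^*\in\Lambda$ lies outside the family found in step 3. Step 3, applied to $L_j$ and $U^*$, puts each $L_j$ in one of the remaining families, of which there are at most three. This is impossible for infinitely many $L_j$.\eop

In \cite{K} the function $h$ obeys $P=\sqrt{2\tau}\,h_t-\sqrt2\,h_x$, which is the equation $X=0$. Her relation is thus the following.

\begin{definition}
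Let $\Delta=0$. We write $M\sim Q$ if $M=Q$, or if $M$ and $Q$ lie on a pencil with $X=0$.
\end{definition}

\begin{theorem}\label{equiv}
Let $\Delta=0$ and let the roots $m_i$ be distinct. Then $\sim$ is an equivalence relation if and only if $K=0$ and $m_1+m_2+2m_3\ne0$ for every numbering of the roots. In that case the class of $m_1$ is the projective plane
$$\Gamma=\left\{\frac{\sum_i c_im_ie^{m_i\xi}}{\sum_i c_ie^{m_i\xi}}\ :\ (c_1:c_2:c_3)\in\mathbb P^2\right\},\qquad\xi=\tfrac\gamma2y-\gamma z,$$
and every other class has one element.
\end{theorem}
\pf
1. Let $K=0$. The stated $\xi$ is one of $\xi_\pm$, and its family $\cT$ exists. Any two members of $\cT$ are related, since their pencil has $a_2=-\gamma/2$. By (\ref{X0}), a pencil with $X=0$ has $p\equiv0$ or $Y=\gamma$. In the first case it lies in $\cR_+$. In the second, by Lemma \ref{plane}, it lies in $\cT$ or $\cS$.

If no numbering gives $m_1+m_2+2m_3=0$, neither $\cR_+$ nor $\cS$ exists, and the classes are as stated. If some numbering does, then $K=0$ gives $\delta=\gamma m_3$, so $\cR_+$ exists. All members of $\cR_+\cup\cT$ are then related to $m_1$. An equivalence class is a closed set, and by Theorem \ref{closed} no closed set contains $\cR_+\cup\cT$. So $\sim$ is not an equivalence.

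2. It remains to show that $K=0$ whenever $\sim$ is an equivalence. For at least two pairs of roots, $\beta_{ij}=\beta(\frac{m_i+m_j}2)\ne0$. For such a pair, with third root $m_l$, the polynomials
$$a=-\tfrac\gamma2(u-m_i)(u-m_j),\qquad b=\frac{\gamma\delta/2-\lambda m_l}{\beta_{ij}}(u-m_i)(u-m_j)$$
satisfy (\ref{id}) and define a pencil with $X=0$. So one class contains two such pencils and all three constants. A pencil or a family $\cR_\pm$ contains at most two constants, so this class lies in $\cT_+$ or $\cT_-$. The two pencils then have the same ratio $a_2:b_2$ and the same $a_2$, which excludes case a) of Lemma \ref{plane}. Hence $a_2b_2=-\lambda$, so $Y=\gamma$, and $K=0$ by (\ref{X0}).\eop

The operation on $\Gamma$ is the addition of the functions $\psi$ in (\ref{T}). This accounts for the commutativity and associativity observed in \cite{K}.

\section{Structure of the iterated transformation}
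Several transformations may be permutable even though the resulting set is not closed. This leads to a wider class of families.

\begin{definition}
An \emph{$N$-fold family} is a quotient $u=g/\psi$ of polynomials $g,\psi\in\F[c_1,\dots,c_N]$ of degree at most one in each $c_i$, which is not independent of the constants $c_i$ and solves GBE whenever $\psi\ne0$.
\end{definition}
Varying any one constant is a transformation (\ref{anz}). The definition covers the Hirota-type formulae
$$u=\frac{\sum_{J}g_J\prod_{i\in J}c_ie^{h_i}}{\sum_{J}\psi_J\prod_{i\in J}c_ie^{h_i}},\qquad J\subset\{1,\dots,N\},$$
with free phase constants $c_i$ and arbitrary functions $g_J,\psi_J,h_i$ of $(x,t)$.

\begin{theorem}\label{iter}
Every $N$-fold family lies in a single pencil or in one of the families $\cT_\pm,\cR_\pm,\cS,\cP$. In particular, unless $\cR_+$ or $\cR_-$ exists, it has at most two essential constants.
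\end{theorem}
\pf
1. \emph{Reduction to $N=2$.}

For given coefficients the list of families is finite. Membership in each is a Zariski closed condition on $(c_1,\dots,c_N)$: the families $\cT_\pm,\cR_\pm$ are defined by differential equations, and $\cS,\cP$ are parametrized by $\mathbb P^1\times\mathbb P^1$. It is therefore enough to place the generic member in their union.

Let $u$ depend on $c_1$, and consider the polynomials $a,b$ of the pencil traced by $c_1$. If they are independent of the other constants, the family lies in one pencil. Otherwise they depend on $c_2$, say, and we fix generic values of $c_3,\dots,c_N$. Now $g,\psi$ are coprime forms of bidegree $(1,1)$ on $\mathbb P^1\times\mathbb P^1$, and the family is not contained in a pencil. Below, $s_i$ denotes a nonconstant fractional-linear function of $c_i$ over $\F$.

\smallskip
2. \emph{Reducible $\psi$.}

Here $u=\rho_0+\rho_1s_1+\rho_2s_2+\rho_3s_1s_2$ with $\rho_j\in\F$. The vector $(a_2,b_2)$ is an element of $\F^2$ divided by $\rho_1+\rho_3s_2$, so (\ref{conic}) forces $\rho_3=0$. Thus $u=U_1+U_2$, with $U_i$ fractional-linear in $c_i$. The coefficient of $U_1^2U_2$ in (\ref{char}) gives $\gamma(b_2-a_2)=3\lambda$, and then $a_2b_2=-\lambda$ by (\ref{conic}). So $a_2,b_2$ are constant, and case b) or c) of Lemma \ref{plane} applies.

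\smallskip
3. \emph{Base points.}

From now on $\psi$ is irreducible. Either $c_i$ is then a coordinate on the curve $D=\{\psi=0\}\cong\mathbb P^1$. The form $g$ has two zeros on $D$, counted with multiplicity, which we call base points.

If a base point has constant coordinates, move it to $(\infty,\infty)$. Then $g,\psi$ have no term $c_1c_2$, so straight lines in the $(c_1,c_2)$-plane give pencils. The family is closed, and Theorem \ref{closed} applies. We may thus assume that each base point has a nonconstant coordinate.

Lemma \ref{cross} applies to every such coordinate $c_0$. If it is the second one, take for $M,Q$ the values of $u$ at two generic constants $c_1$. They are finite and equal at $c_2=c_0$, where $g$ is a multiple of the nonzero linear form $\psi$. The first coordinate is treated likewise.

Letting $u\to\infty$ in $u_y/u^2$ and $u_z/u^2$ gives
\begin{equation}\label{res}
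(a_2,b_2)=-(\psi_y,\psi_z)/g\quad\text{on }D .
\end{equation}
So $X,Y$ are the same functions on $D$ for both systems of pencils, and their poles are bounded by the zeros of $g$.

Suppose first that $X,Y\in\F$. Normalize one coefficient of $\psi$ to $1$. By (\ref{res}), $b_2\psi_y-a_2\psi_z$ is a multiple of $\psi$, hence zero. So the coefficients of $\psi$ are functions of one first integral $\phi$ of $b_2\partial_y-a_2\partial_z$. The base points are given by $\psi=\psi_\phi=0$, and they too depend only on $\phi$. By Lemma \ref{cross}b, $a_2:b_2$ is constant. Lemma \ref{plane} finishes this case, its alternative a) being excluded because the pencil varies with $c_2$.

\smallskip
4. \emph{A normal form.}

Suppose now that $X$ or $Y$ varies along $D$. If $\Delta\ne0$, the equation $XY=\Delta$ shows that there are two different base points $O_0,O_\infty$, with a simple pole of $Y$ at $O_0$ and a simple pole of $X$ at $O_\infty$.

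If $\Delta=0$, we may assume $X=0$. For $K=0$, (\ref{X0}) gives $p=0$, and the family lies in $\cR_+$. Let $K\ne0$. The coefficients of $a,b$ can have poles only where the map $c_1\mapsto u$ degenerates, that is, at the base points. By (\ref{X0}) there are again two different base points, with a simple pole of $Y$ at $O_0$ and a simple pole of $p$ at $O_\infty$.

In both cases choose $s_i$ with its zero at $O_0$ and its pole at $O_\infty$, so that $D=\{s_1=s_2\}$. Then $u=(n_1s_1-n_2s_2)/(s_1-s_2)$, with $n_1\ne n_2$ in $\F$. Put
$$w=s_1(u-n_1)=s_2(u-n_2),\qquad n=(u-n_1)(u-n_2)=(u-\nu)^2-\rho .$$
Here $\rho\ne0$, and $u,w$ are algebraically independent over $\F$.

For $\partial=\partial_y$ or $\partial_z$ we have $\partial\log s_i=\mu_i^+s_i+\mu_i^0+\mu_i^-/s_i$, with coefficients in $\F$. Substituting $s_i=w/(u-n_i)$ and solving these two equations, we get
\begin{equation}\label{nf}
\begin{gathered}
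\partial u=\ell_+w+r+n\ell_-/w,\qquad\partial n_i=r(n_i),\\
\partial\log w=\ell_+'w+r_2u+C+(n'\ell_--n\ell_-')/w .
\end{gathered}
\end{equation}
Here $C\in\F$, the polynomials $\ell_\pm\in\F[u]$ have degree at most one, and $r=r_2u^2+r_1u+r_0\in\F[u]$. If $\partial$ annihilates the coordinates of $O_\infty$, then $\mu_i^+=0$ and $\ell_+=0$. If it annihilates those of $O_0$, then $\ell_-=0$. The polynomials $a,b$ are recovered by putting $w=s_2(u-n_2)$. We write $r$ for the middle term of $u_y$ and $\tilde r$ for that of $u_z$.

\smallskip
5. \emph{The case $\Delta\ne0$ gives $\cP$.}

By Lemma \ref{cross}a, $O_0$ is independent of $y$ and $O_\infty$ is independent of $z$. Using $XY=\Delta$ and rescaling $w$, we obtain
$$u_y=r+\ell_1w,\qquad u_z=\tilde r+\frac{\Delta n\ell_2}{4w},\qquad\ell_i=u-l_i .$$
Write $l_1=l+d$ and $l_2=l-d$. Substitute into (\ref{char}), computing $u_{yz}$ in both orders. The coefficient of $w^{-1}$ with $(u_y)_z$, and that of $w$ with $(u_z)_y$, give $r'=-\beta$ and $\tilde r'=-\alpha$:
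$$r=-\tfrac\gamma2u^2-\delta u+e_1,\qquad\tilde r=\tfrac\gamma2u^2-\delta u+e_2 .$$
Let $C,\tilde C$ be the terms of (\ref{nf}) for $\partial_y,\partial_z$. The other two coefficients of $w^{\pm1}$ give
\begin{equation}\label{frac}
\frac{\tilde r-l_{1z}}{u-l_1}+\frac\gamma2u+\tilde C+\alpha=0,\qquad
\sum_{j=n_1,n_2,l_2}\frac{r-j_y}{u-j}+\frac\gamma2u-C+\beta=0 .
\end{equation}
Hence $l_{1z}=\tilde r(l_1)$ and $l_{2y}=r(l_2)$. With $S=\ell_2^2-n(l_2)$, it also follows that
\begin{equation}\label{logw}
(\log w)_y=w-\tfrac\gamma2(u+2\nu+l_2)-2\delta,\qquad(\log w)_z=\tfrac\gamma2\ell_1+\frac{\Delta S}{4w}.
\end{equation}
The coefficients of $w^0$ give
\begin{equation}\label{w0}
\begin{aligned}
f&=e_{1z}+\alpha r+\tfrac\Delta2[(u-\nu)\ell_1\ell_2+d\,n]\\
&=e_{2y}+\beta\tilde r+\tfrac\Delta2[(u-\nu)\ell_1\ell_2-d\,n].
\end{aligned}
\end{equation}
The equations for $n_i$ in (\ref{nf}) read
\begin{equation}\label{nu}
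\nu_y=r(\nu)-\tfrac\gamma2\rho,\quad\rho_y=-2\beta(\nu)\rho,\quad
\nu_z=\tilde r(\nu)+\tfrac\gamma2\rho,\quad\rho_z=-2\alpha(\nu)\rho .
\end{equation}

The coefficients of $u^2$ in (\ref{w0}) give $\Delta d=-\gamma\delta$ and $\Delta(\nu+2l)=2\lambda\sigma$. The coefficients of $u$ then show that $-\gamma e_1$ and $\gamma e_2$ are polynomials in $l$ with constant coefficients and leading term $\frac32\Delta l^2$.

Let $\gamma\ne0$. Then $l_z=\tilde r(l+d)$ is a polynomial in $l$ of degree at most two with constant coefficients, and by (\ref{nu}) so is $\rho$. Suppose that $l$ is not constant. The terms in $l^3$ of the first line of (\ref{w0}) at $u=0$ give $l_z=\frac\gamma3l^2+\dots$. But $\rho_z=(-4\gamma l+\text{const})\rho$, so $\deg\rho=-12$, which is absurd. Thus $l,\nu,\rho$ are constant.

Let $\gamma=0$. Then $d=0$, and $l$ is a root of a quadratic with constant coefficients, so $l$ and $\nu$ are constant. The coefficient of $w^0$ in the compatibility condition of (\ref{logw}) gives $2S=S'\ell_1$, that is, $n(l)=0$. Again $\rho$ is constant.

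In both cases (\ref{nu}) gives $\alpha(\nu)=\beta(\nu)=0$. So $\delta=\gamma\nu=d=0$ and $\tilde r=-r=\frac\gamma2n$. For $\gamma\ne0$ the equation $\tilde r(l)=l_z=0$ also yields $n(l)=0$. Put $m=l-\nu$, so that $m^2=\rho\ne0$. By (\ref{w0}),
$$f=\tfrac12(u-\nu)\big[\gamma^2n+\Delta(u-l)^2\big],$$
and this has the roots required for $\cP$. Define
$$F=\frac{u-\nu+m}{2w},\qquad G=\frac{2w}{\Delta(l-u)} .$$
Formulae (\ref{logw}) give $F_z=G_y=0$, and $u,F,G$ satisfy (\ref{P}).

\smallskip
6. \emph{The case $\Delta=0$, $X=0$, $K\ne0$ is impossible.}

Here $\gamma\ne0$, and $O_0$ is independent of $y$ by Lemma \ref{cross}a. After rescaling, $p=s_2$ and $Y=\gamma+K/s_2$. Therefore (\ref{nf}) takes the form
$$u_y=r+w,\qquad r=-\tfrac\gamma2u^2-\delta u+e,\qquad u_z=\mu w+\tilde r+\frac{Kn(u-l)}{2w},$$
$$(\log w)_y=C-\tfrac\gamma2u,\qquad(\log w)_z=\gamma u+\tilde C+\frac{KS}{2w},$$
with $e,\mu,l\in\F$ and $S=(u-l)^2-n(l)$.

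Equation (\ref{char}), computed with $(u_y)_z$, gives $\tilde C=-\delta$ and $f=e_z+\alpha r+KS/2$. The coefficient of $u$ shows that $\gamma e+Kl$ is constant. The coefficients of $w$ and $w^0$ in $(\log w)_{yz}=(\log w)_{zy}$ give $\mu=-2$ and
\begin{equation}\label{last}
\gamma\tilde r=-2\gamma r-2K(u-l)+2C_z .
\end{equation}
Now compute (\ref{char}) with $(u_z)_y$. The coefficient of $w$ gives $C=\delta/2-K/\gamma$. The coefficient of $w^{-1}$ gives the second identity (\ref{frac}) with $l_2=l$. Hence $l_y=r(l)$ and $C=-2\delta-\frac\gamma2(2\nu+l)$, so $2\nu+l$ is constant.

The first two equations (\ref{nu}) still hold. Thus $l_y=-\frac\gamma2l^2+\dots$ and $\rho$ are polynomials in $l$ with constant coefficients, and $\rho_y=(\gamma l+\text{const})\rho$. A nonconstant $l$ would give $\deg\rho=-2$. So $l,n_1,n_2$ are constant, and $r(n_i)=\tilde r(n_i)=0$. Then (\ref{last}) gives $n_1=l=n_2$, a contradiction.\eop

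None of the four types can be omitted, since each contains a two-fold family that does not lie in a pencil.

\section{Examples}
1. Let $B=0$, $f=\lambda u(u^2-m^2)$ with $m>0$, and $0<A^2<9\kappa\lambda$. The family $\cS$ contains the smooth bounded solution
$$u=\frac m2\tanh\frac{m(kx+\omega t)}2+\frac m2\tanh\frac{m(kx-\omega t)}2=\frac{m\sinh(mkx)}{\cosh(mkx)+\cosh(m\omega t)} .$$
Two kinks approach with velocities $\pm\sqrt{(\kappa-A^2/(9\lambda))/\tau}$, smaller in modulus than the characteristic speed. They separate with no change of shape, no phase shift and no radiation. This solution lies outside the search in \cite{V}, where $B$ is normalized to $1$.

\medskip
2. For $u_{tt}-u_{xx}+\sqrt2\,uu_x=u(u-\frac12)(u-1)$ the family $\cP$ contains
$$u=\frac{\Theta-1}{\Theta+1},\qquad\Theta=3\big(1+e^{(t-x)/\sqrt8}\big)\big(1+e^{-(t+x)/\sqrt8}\big).$$
This is a smooth front between the states $1$ and $\frac12$, located near $x=|t|$ for large $|t|$. It arrives along one characteristic and leaves along the other. For $A=0$, formula (\ref{P}) reduces to an elementary Lorentz invariant rational solution, for which we claim no novelty.

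\medskip
3. Take the data of the periodic kink in \cite{K}: $\tau=\kappa=\lambda=1$, $A=B=2\sqrt2$ and $(m_1,m_2,m_3)=(-4,2,1)$. Then $K=0$, and
$$U=2-\frac6{1+\exp(-3\sqrt2\,x+\sin(t+x))}$$
belongs to $\cR_+$. So $U\sim m_1$ and $m_1\sim m_3$. By (\ref{X0}), a pencil with $X=0$ through $U$ and $m_3$ would have $p\equiv0$ or $Y=\gamma$. The first is impossible because $m_3\notin\cR_+$. The second is impossible because $U-m_3$ is not a function of $t+3x$. Transitivity therefore fails here, although $U$ is a correct solution.

\section{Conclusions}
For all $\tau,\kappa>0$ and $\lambda\ne0$ we have classified the closed sets and the $N$-fold families of analytic solutions of GBE. The algebraic structure of \cite{K} extends beyond a single pencil exactly under condition (\ref{crit}). Iterating the transformation adds only the families $\cS$ and $\cP$, both of which require $B=0$. Outside $\cR_\pm$, no formula of Hirota type has three essential phase constants. We have not classified the individual pencils with nonconstant $a_2:b_2$; the theorems do not require this, and we leave it open.

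\end{document}
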